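\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\cu}{curl}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Navier--Stokes equations in thin convex domains]
{Global regularity for the Navier--Stokes equations\\ in thin convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Raugel and Sell discovered that the three dimensional Navier--Stokes equations
have global strong solutions for large data when the domain is thin.

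For slip boundary conditions this is known for layers whose thickness is
everywhere of the same order. This hypothesis excludes a flattened ellipsoid, a
lens, and any other domain whose top and bottom meet.

We prove that, with the free boundary condition, the result holds in every
convex domain. If the domain has diameter $D$ and width $w$, the solution is
global whenever the Reynolds number, measured through the vorticity of the data,
is at most $c\,(D/w)^{1/14}$. The constant $c$ is absolute. The boundary need
not be smooth, and the thickness may vanish in any way compatible with convexity.

The main tools are a Hardy type inequality for vector fields normal to the
boundary and an estimate for the enstrophy weighted by a negative power of the
thickness. As an application we obtain global solutions in a fixed convex domain
for large data having many planes of symmetry.
\end{abstract}
\maketitle

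\section{Introduction}
\label{intro}

Let $\Om\subset\R^3$ be a bounded domain with outer normal $n$. We consider the
Navier--Stokes equations
\begin{equation}
\label{ns}
\begin{cases}
\partial_t u-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\quad \di u=0
 & \mbox{in }\Om,\\
u\cdot n=0,\quad (\cu u)\times n=0 & \mbox{on }\partial\Om,\\
u=u_0 & \mbox{at } t=0 .
\end{cases}
\end{equation}
The boundary condition is usually called the free boundary condition. On flat
parts of $\partial\Om$ it says that the fluid slips without tangential stress.

For $u_0\in H^1$ a strong solution exists during a short time, and it is global
if the data are small. Raugel and Sell \cite{RS} showed that in a flat layer of
thickness $\e$ the admissible size of the data tends to infinity as $\e\to0$.
If the fluid adheres to the top and the bottom, a statement of this kind follows
from the Poincar\'e inequality, because the first eigenvalue of the Stokes
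operator is of order $\e^{-2}$ (see \cite{Av,TZ1}). With periodic or slip
conditions that eigenvalue remains bounded, and one has to use the structure of
the nonlinear term.

The theorem of Raugel and Sell has been extended in several directions. Temam
and Ziane treated the free boundary condition in flat cylinders \cite{TZ1} and
in spherical shells \cite{TZ2}. The size of the data in the periodic case was
improved in \cite{IR,KZ}, among other papers. Layers of variable thickness, with
Navier's slip condition, were studied by Iftimie, Raugel and Sell \cite{IRS} and
by Hoang and Sell \cite{HS}, and layers around a closed surface by Miura
\cite{M}.

In all these works the thickness $h$ is bounded below by a fixed multiple of its
maximum. As far as we know, the problem has remained open for domains whose top
and bottom meet, even for a flattened ellipsoid. The known proofs treat the
vertical average of the velocity as a two dimensional flow. But the natural
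measure for this average is $h\,dx$, and near the points where $h$ vanishes this
measure scales as in a space of dimension greater than two. For example,
repeated reflection turns a flow in a thin wedge into a three dimensional flow
in a full neighborhood of the edge.

This leads to the following question. Is thinness alone enough for global
regularity, whatever the shape of the domain?

We show that the answer is affirmative for convex domains. Let $D$ be the
diameter of $\Om$ and $w$ its width, that is, the least distance between two
parallel planes enclosing $\Om$. We prove that (\ref{ns}) has a global strong
solution provided that
\begin{equation}
\label{main}
\frac{D^2}{\nu}\left(\frac1{|\Om|}\int_\Om|\cu u_0|^2\right)^{1/2}
+\frac{D^4}{\nu^2}\,\|\cu f\|_{L^\infty(\Om\times(0,\infty))}
\le c\left(\frac Dw\right)^{1/14},
\end{equation}
where $c$ is an absolute constant. The left hand side is a Reynolds number based
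on the diameter. No other information on the domain is needed, and so the result
covers ellipsoids, lenses, cones and polyhedra with the same constant. For
initial vorticities supported away from the rim the exponent improves to $1/6$.
We do not claim that these exponents are optimal, and larger ones are known for
layers of nondegenerate thickness.

The quantity that we estimate has a classical origin. When a thin column of
fluid moves, its vorticity is stretched in proportion to its height, so that the
potential vorticity $\om/h$ is transported. This is the basis of the theory of
the lake equations \cite{LOT,BM}. The analogous fact for the vorticity divided
by the distance to the axis is the basis of the results of Ladyzhenskaya
\cite{L} and of Ukhovskii and Yudovich \cite{UY} on axisymmetric flows. For
solutions of (\ref{ns}) the conservation is only approximate. Moreover, the
weight $1/h$ is singular and, in the viscous term, it is exactly critical. We
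therefore use a Lipschitz regularization of $h^{-1+\eta}$ with $\eta$ small, and
we control the errors by an inequality weighted with the distance to the rim.

The plan of the paper is the following. Section \ref{prelim} contains the
notation and the Hardy type inequality. In Section \ref{weighted} we construct
the weight and derive a differential inequality for the weighted enstrophy. Our
main results are proved in Section \ref{global}, and in Section
\ref{application} we apply them to flows with mirror symmetries. The local
theory is standard, but we need it with absolute constants, and so we go through
it in an appendix.

\section{Preliminaries and a Hardy type inequality}
\label{prelim}

From now on $\Om\subset\R^3$ is open, bounded and convex, and $C$, $c$ denote
positive absolute constants. Until Theorem \ref{teo2} we assume that $\nu=1$ and
$D=1$, and we call $\e\in(0,1]$ the width of $\Om$.

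We write points as $(x,z)\in\R^2\times\R$ and vectors as $F=(F',F_3)$, and we
identify $F'$ with $(F',0)$. We choose the coordinates so that
$\Om\subset\{0<z<\e\}$. If $G$ is the projection of $\Om$ on the $x$ plane, then
$$
\Om=\{(x,z)\,:\,x\in G,\ g_-(x)<z<g_+(x)\},
$$
with $g_-$ convex and $g_+$ concave. We set
$$
h=g_+-g_-,\qquad h_0=\sup_G h,\qquad d(x)=\operatorname{dist}(x,\partial G),
\qquad r=d+2\e .
$$
Functions of $x$ are also regarded as functions on $\Om$.

All the norms are taken with respect to the probability measure
$d\mu=dx\,dz/|\Om|$. We write $\|\cdot\|_p$ for the norm of $L^p(\Om,\mu)$, and
$\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the inner product when $p=2$.

\begin{lemma}
\label{geom}
Almost everywhere in $G$ we have
\begin{equation}
\label{slopes}
|\nabla g_\pm|\le\frac\e d,\qquad |\nabla h|\le\frac hd,\qquad
\frac h{h_0}\ge\frac d2 .
\end{equation}
Moreover, $|\Om|\ge h_0|G|/3$ and $\|h_0/h\|_{6/5}\le C$.
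\end{lemma}

\begin{proof}
If $\phi\ge0$ is concave in $G$ and differentiable at $x$, its tangent plane at
$x$ is nonnegative on the disc of center $x$ and radius $d(x)$. Hence
$|\nabla\phi|\le\phi/d$. We apply this to $g_+$, $\e-g_-$ and $h$. It follows
also that $h(y)\le h(x)(1+1/d(x))\le 2h(x)/d(x)$ for every $y\in G$, which
completes (\ref{slopes}).

For $y\in G$ and $0<t<1$, concavity gives $h\ge t\,h(y)$ on $ty+(1-t)G$.
Letting $h(y)\to h_0$ we get
$$
|\{x\in G: h\ge th_0\}|\ge(1-t)^2|G| .
$$
Integration in $t$ gives the bound for $|\Om|$. We also obtain
$|\{x\in G:h<th_0\}|\le2t|G|$, and therefore
$$
\int_\Om(h_0/h)^{6/5}\,d\mu=\frac{h_0}{|\Om|}\int_G(h_0/h)^{1/5}\,dx\le C .
\qedhere
$$
\end{proof}

\begin{lemma}
\label{sobolev}
For every $\phi\in H^1(\Om)$,
$$
\|\phi\|_6\le C\bigl(\|\phi\|+\|\nabla_x\phi\|+\e\|\partial_z\phi\|\bigr).
$$
\end{lemma}

\begin{proof}
Our $L^p$ norms are invariant under affine changes of variables. Replacing $z$
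by $z/\e$, we are reduced to proving $\|\phi\|_6\le C(\|\phi\|+\|\nabla\phi\|)$
in a convex domain of diameter at most $2$. By John's theorem \cite{J}, such a
domain is the image under an affine map of a convex set $K$ with
$B(0,1)\subset K\subset B(0,3)$, and the linear part of the map has norm at most
$1$. The sets $K$ satisfy the cone condition with a fixed cone. Thus the Sobolev
inequality holds in $K$ with an absolute constant \cite[Theorem 4.12]{AF}.
\end{proof}

We will use the spaces
\begin{align*}
H&=\{u\in L^2(\Om)^3: \di u=0,\ u\cdot n=0\},\qquad V=H\cap H^1(\Om)^3,\\
\N&=\{Q\in H^1(\Om)^3: Q\times n=0\}.
\end{align*}
For $Q\in\N$ integration by parts gives
\begin{equation}
\label{parts}
(F,\cu Q)=(\cu F,Q)\qquad\forall F\in W^{1,3/2}(\Om)^3 ,
\end{equation}
and, in particular, $\cu Q\in H$. If $Q$ and $\cu Q$ are only in $L^2$, the
condition $Q\times n=0$ means that (\ref{parts}) holds for all $F\in H^1(\Om)^3$.

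We recall the Gaffney inequality for convex domains (see
\cite[Theorem 2.17]{ABDG} and its proof, or \cite{P}). If $F$, $\cu F$ and
$\di F$ are in $L^2$, and either $F\cdot n=0$ or $F\times n=0$, then
$F\in H^1(\Om)^3$ and
\begin{equation}
\label{gaffney}
\|\nabla F\|^2\le\|\cu F\|^2+\|\di F\|^2 .
\end{equation}
It will be essential that the constant is equal to one.

A field $u\in V$ is orthogonal to gradients, and so it has vanishing mean value.
Then the Poincar\'e inequality for convex domains \cite{PW,Be}, together with
(\ref{gaffney}) and Lemma \ref{sobolev}, gives
\begin{equation}
\label{poincare}
\|u\|\le\|\nabla u\|\le\|\cu u\|,\qquad \|u\|_6\le C\|\cu u\|
\qquad\forall u\in V .
\end{equation}

The next theorem says that the fields in $\N$ behave as if they vanished at the
rim. As in the scalar Hardy inequality for convex sets \cite{MMP}, the proof
uses the concavity of the distance.

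\begin{theorem}
\label{hardy}
For every $Q\in\N$,
$$
\|Q/r\|\le 15\,\|\nabla Q\| .
$$
\end{theorem}

\begin{proof}
Let $F$ be a Lipschitz vector field. Since $Q$ is parallel to $n$ on
$\partial\Om$, the field $|Q|^2F-(F\cdot Q)Q\in W^{1,1}(\Om)^3$ has zero normal
component. Integrating its divergence we obtain
\begin{equation}
\label{rellich}
\int_\Om\Bigl(|Q|^2\di F-(Q\cdot\nabla F)\cdot Q\Bigr)d\mu
\le5\int_\Om|F|\,|Q|\,|\nabla Q|\,d\mu .
\end{equation}

The function $d$ is an infimum of affine functions with unit gradient. Hence it
extends to a concave function on $\R^2$ with Lipschitz constant $1$. Let $d_k$
be a sequence of mollifications of this extension and, for large $k$, let
$\Psi=-\log(d_k+2\e)$. This function is convex in $G$ and
$\Delta\Psi\ge|\nabla d_k|^2/(d_k+2\e)^2$. For $F=\nabla\Psi$ the integrand on
the left of (\ref{rellich}) is
$$
|Q|^2\Delta\Psi-D^2\Psi\,Q'\cdot Q'\ge Q_3^2\,\Delta\Psi .
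$$
Since $d_k\to d$ uniformly and $|\nabla d_k|\to1$ almost everywhere in $G$, we
get
\begin{equation}
\label{h1}
\|Q_3/r\|^2\le5\,\|Q/r\|\,\|\nabla Q\| .
\end{equation}

Next we take $F=z\,r^{-2}e_3$. As $0<z<\e\le r/2$, we have $|F|\le1/(2r)$, and
the integrand on the left of (\ref{rellich}) is
$$
\frac{|Q'|^2}{r^2}+\frac{2z\,Q_3\,Q'\cdot\nabla d}{r^3}
\ge\frac{|Q'|^2}{r^2}-\frac{|Q|^2}{2r^2}.
$$
Therefore
$$
\|Q'/r\|^2\le\tfrac12\|Q/r\|^2+\tfrac52\,\|Q/r\|\,\|\nabla Q\| ,
$$
and we conclude by adding (\ref{h1}).
\end{proof}

Since $r\le3$, this theorem and Lemma \ref{sobolev} imply
\begin{equation}
\label{sobN}
\|Q\|\le\|Q\|_6\le C\|\nabla Q\|\qquad\forall Q\in\N .
\end{equation}

We end this section with the notion of solution. We always write $\om=\cu u$.
The gradient part of the force can be included in the pressure without changing
$\cu f$. Thus, in view of (\ref{gaffney}), we assume that
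$f\in L^\infty(0,\infty;V)$.

\begin{defi}
A strong solution of (\ref{ns}) on $[0,T]$ is a function
$u\in C([0,T];V)\cap H^1(0,T;H)$ such that $u(0)=u_0$, $\om\in L^2(0,T;\N)$ and,
for almost every $t$,
\begin{equation}
\label{weak}
(\partial_tu,v)+(\cu\om,v)=(u\times\om+f,v)\qquad\forall v\in H .
\end{equation}
\end{defi}

\begin{lemma}
\label{local}
For $u_0\in V$ there is a unique strong solution on a maximal interval
$[0,T^*)$. If $T^*<\infty$, then $\|\om(t)\|$ is unbounded on $[0,T^*)$.
Moreover,
\begin{align}
\label{energy}
\frac d{dt}\|u\|^2+\|\om\|^2&\le\|f\|^2,\\
\label{enstrophy}
\frac d{dt}\|\om\|^2+\|\nabla\om\|^2&\le C\bigl(\|\om\|^6+\|f\|^2\bigr).
\end{align}
\end{lemma}

The proof is given in the Appendix. Observe that, by (\ref{energy}) and
(\ref{poincare}),
\begin{equation}
\label{energy2}
\|u(t)\|\le\max\Bigl\{\|u_0\|,\ \operatorname*{ess\,sup}_{\tau>0}\|f(\tau)\|\Bigr\}.
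\end{equation}

\section{A weighted enstrophy inequality}
\label{weighted}

We first examine what the boundary conditions say on each vertical segment. We
denote the vertical average by
$$
\av\phi(x)=\frac1{h(x)}\int_{g_-(x)}^{g_+(x)}\phi(x,z)\,dz .
$$
It is a contraction in every $L^p(\Om,\mu)$ and it preserves the integral. We
also set
$$
a=\frac{\nabla h}h,\qquad s=\frac\e d .
$$
By (\ref{slopes}) we have $|a|\le1/d$ and $|\nabla g_\pm|\le s$.

\begin{lemma}
\label{columns}
If $u\in V$ then, almost everywhere in $G$,
\begin{equation}
\label{colu}
|\av{\partial_zu_3-a\cdot u'}|\le s\,\av{|\partial_zu|}.
\end{equation}
Given $Q\in\N$, let $q=\av{Q_3}$ where $d\ge\e$ and $q=0$ where $d<\e$, and let
$R=Q-q\,e_3$. Then, almost everywhere in $G$,
\begin{equation}
\label{colQ}
\av{|Q|^2}=q^2+\av{|R|^2},\qquad
|a|^2q^2\le(1+s^2)\av{|\partial_zQ|^2}.
\end{equation}
Moreover,
\begin{equation}
\label{rest}
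\|sq\|+\|R\|\le C\e\|\nabla Q\|,\qquad
\|q\|_6+\|sq\|_6+\|R\|_6\le C\|Q\|_6 .
\end{equation}
\end{lemma}

\begin{proof}
For almost every $x$, the restrictions of $u$ and $Q$ to the vertical segment
over $x$ are in $H^1$. Since $g_\pm$ are locally Lipschitz, their values at the
end points are the traces. The normal at $z=g_\pm$ is parallel to
$(-\nabla g_\pm,1)$, and so at these points
$$
u_3=u'\cdot\nabla g_\pm,\qquad Q'=-Q_3\nabla g_\pm .
$$
Let $\sigma=(z-g_-)/h$ and $\gamma=\sigma\nabla g_++(1-\sigma)\nabla g_-$. Then
$|\gamma|\le s$ and $\partial_z\gamma=a$. Both $u_3-\gamma\cdot u'$ and
$Q'+\gamma Q_3$ vanish at the two end points, and hence their vertical
derivatives have zero average. That is,
$$
\av{\partial_zu_3-a\cdot u'}=\av{\gamma\cdot\partial_zu'},\qquad
a\av{Q_3}=-\av{\partial_zQ'+\gamma\,\partial_zQ_3}.
$$
The first identity gives (\ref{colu}). The second one and the Schwarz inequality
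give the inequality in (\ref{colQ}). The equality in (\ref{colQ}) holds because
$q\av{R_3}=0$.

Where $d\ge\e$ we have $s\le1$ and $s\le3\e/r$. This gives the $L^6$ bounds and,
by Theorem \ref{hardy}, the bound for $\|sq\|$. Let
$J=\av{|\partial_zQ|^2}^{1/2}$, so that the oscillation of $Q$ on a vertical
segment is at most $\e J$. Where $d\ge\e$ we then have $|Q_3-q|\le\e J$ and
$$
|Q'|\le s\,|Q_3(x,g_+)|+\e J\le s|q|+2\e J .
$$
Where $d<\e$ we have $|R|=|Q|\le3\e|Q|/r$. Since $\|J\|=\|\partial_zQ\|$,
another application of Theorem \ref{hardy} gives the bound for $\|R\|$.
\end{proof}

We now construct the weight. The regularization must not increase the
logarithmic gradient at any point, and for this reason we use a supremal
convolution of $\log h$.

\begin{lemma}
\label{weight}
Let $0<\eta\le1$ and $1\le\La\le1/\e$. There exists a Lipschitz function $W$ on
$G$ such that
\begin{equation}
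\label{W}
1\le W\le\frac{h_0}h,\qquad W\le\frac4\delta,\qquad
\mbox{where}\quad\delta:=\frac h{h_0}+\e ,
\end{equation}
and such that $b:=-\nabla W/W$ satisfies, almost everywhere,
\begin{equation}
\label{b}
|b|\le(1-\eta)\min\{|a|,\La\}\ \mbox{ in }G,\qquad
b=(1-\eta)\,a\ \mbox{ where }d\ge1/\La .
\end{equation}
\end{lemma}

\begin{proof}
The function $\ell=\log(h/h_0)$ is concave and $\nabla\ell=a$. Define
$$
\ell_\La(x)=\sup_{y\in G}\bigl(\ell(y)-\La|x-y|\bigr),\qquad
W=\exp\bigl(-(1-\eta)\ell_\La\bigr).
$$
Then $\ell_\La$ has Lipschitz constant at most $\La$ and
$\ell\le\ell_\La\le0$, which gives $1\le W\le h_0/h$.

For $x,y\in G$, the point $\bar x=x+(y-x)/\La$ satisfies $|\bar x-x|\le1/\La$
and $h(\bar x)\ge h(y)/\La$. Letting $h(y)\to h_0$ we get
$\exp\ell_\La\ge1/(e\La)\ge\e/e$. Hence $\delta\le(1+e)\exp\ell_\La\le4/W$.

Finally, let $x$ be a point where $\ell$ and $\ell_\La$ are differentiable. If
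$|a(x)|>\La$ then $|\nabla\ell_\La(x)|\le\La<|a(x)|$. If $|a(x)|\le\La$,
concavity gives $\ell(y)\le\ell(x)+\La|x-y|$ for all $y$. Thus the nonnegative
function $\ell_\La-\ell$ vanishes at $x$, and so $\nabla\ell_\La(x)=a(x)$. This
second case occurs whenever $d(x)\ge1/\La$.
\end{proof}

In the next two lemmas $\eta$, $\La$ and $b$ are as in Lemma \ref{weight}, and
$$
\D(Q)=\|\nabla_xQ\|^2+\eta\|\partial_zQ\|^2 .
$$
Note that $\D(Q)\ge\eta\|\nabla Q\|^2$. The first lemma will be used for the
viscous term. It shows that the negative term created by the weight is
compensated by the vertical derivative alone.

\begin{lemma}
\label{viscous}
There is an absolute constant $C_1$ such that, for every $Q\in\N$,
$$
\|\nabla Q\|^2-\bigl\||b|\,Q\bigr\|^2\ge\D(Q)-C_1\La^2\e^2\|\nabla Q\|^2 .
$$
\end{lemma}

\begin{proof}
Using (\ref{colQ}), (\ref{b}) and $1\le(1+s^2)^{-1}+s^2$, we have
$$
|b|^2\av{|Q|^2}
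\le(1-\eta)\av{|\partial_zQ|^2}+\La^2s^2q^2+\La^2\av{|R|^2}.
$$
We integrate with respect to $\mu$ and apply (\ref{rest}).
\end{proof}

The second lemma expresses the approximate conservation of potential vorticity.

\begin{lemma}
\label{nonlinear}
For $u\in V$ and $Q\in\N$ let
$$
I(u,Q)=\int_\Om\Bigl((Q\cdot\nabla u)\cdot Q-(b\cdot u')|Q|^2\Bigr)d\mu,
\qquad
\beta(u)=\eta\|u\|_3^2+\frac{\|\om\|^4}{\eta^3\La^2}.
$$
There is an absolute constant $C_2$ such that
$$
|I(u,Q)|\le\frac\eta4\|\nabla Q\|^2+C_2\,\beta(u)\,\|Q\|_6^2 .
$$
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic function of $\{d\ge1/\La\}$. Since
$\e\le1/\La$, we have $r\le3/\La$ where $\chi=0$, and $|a|\le1/d\le3/r$ where
$\chi=1$. Thus, with $q$ and $R$ as in Lemma \ref{columns}, Theorem \ref{hardy}
gives
\begin{equation}
\label{n1}
\La\|(1-\chi)Q\|+\bigl\|\chi|a|(|Q|+|q|)\bigr\|\le C\|\nabla Q\| .
\end{equation}
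Let $\Theta=(1-\chi)|Q|+|R|+s|q|$. By (\ref{n1}) and (\ref{rest}),
\begin{equation}
\label{n2}
\|\Theta\|_3\le\|\Theta\|^{1/2}\|\Theta\|_6^{1/2}
\le C\La^{-1/2}\|\nabla Q\|^{1/2}\|Q\|_6^{1/2}.
\end{equation}

Since $b=(1-\eta)a$ where $\chi=1$, we can write $I=I_1+I_2+I_3+I_4$ with
\begin{align*}
I_1&=\int_\Om(1-\chi)\Bigl((Q\cdot\nabla u)\cdot Q-(b\cdot u')|Q|^2\Bigr)d\mu,\\
I_2&=\int_\Om\chi\Bigl((Q\cdot\nabla u)\cdot Q-q^2\partial_zu_3
      -(a\cdot u')(|Q|^2-q^2)\Bigr)d\mu,\\
I_3&=\int_\Om\chi\,q^2\,(\partial_zu_3-a\cdot u')\,d\mu,\\
I_4&=\eta\int_\Om\chi\,(a\cdot u')|Q|^2\,d\mu .
\end{align*}
We use the H\"older inequality with exponents $2$, $6$ and $3$. As $|b|\le\La$,
$$
|I_1|\le\Bigl(\|\nabla u\|\,\|Q\|_6+\La\|(1-\chi)Q\|\,\|u\|_6\Bigr)\|\Theta\|_3 .
$$
The integrand in $I_2$ is bounded by $\chi(|\nabla u|+|a||u|)(|Q|+|q|)|R|$, and
so
$$
|I_2|\le\Bigl(2\|\nabla u\|\,\|Q\|_6
+\bigl\|\chi|a|(|Q|+|q|)\bigr\|\,\|u\|_6\Bigr)\|\Theta\|_3 .
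$$
In $I_3$ the factor $\chi q^2$ does not depend on $z$. Hence the other factor
can be replaced by its vertical average, and (\ref{colu}) gives
$$
|I_3|\le\|\nabla u\|\,\|Q\|_6\,\|\Theta\|_3 .
$$
Therefore, by (\ref{poincare}), (\ref{sobN}), (\ref{n1}), (\ref{n2}) and the
Young inequality,
\begin{align*}
|I_1|+|I_2|+|I_3|&\le C\La^{-1/2}\|\om\|\,\|\nabla Q\|^{3/2}\|Q\|_6^{1/2}\\
&\le\frac\eta8\|\nabla Q\|^2+C\,\frac{\|\om\|^4}{\eta^3\La^2}\,\|Q\|_6^2 .
\end{align*}
Finally, by (\ref{n1}),
$$
|I_4|\le C\eta\|u\|_3\|\nabla Q\|\,\|Q\|_6
\le\frac\eta8\|\nabla Q\|^2+C\eta\|u\|_3^2\|Q\|_6^2 .\qedhere
$$
\end{proof}

Putting these estimates together we obtain a differential inequality without
superlinear terms.

\begin{theorem}
\label{diffineq}
There are absolute constants $0<c_0\le1\le C_0$ with the following property.
Let $0<\eta\le1$ and $\La\ge1$ satisfy $\La^2\e^2\le c_0\eta$, and let $W$ be
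given by Lemma \ref{weight}. If $u$ is a strong solution on $[0,T]$ and
$\beta(u(t))\le c_0$ on this interval, then $\|W\om\|^2$ is absolutely
continuous and
\begin{equation}
\label{di}
\frac d{dt}\|W\om\|^2+\frac1{C_0}\|W\om\|^2
\le\|\om\|^2+C_0\|W\cu f\|_{6/5}^2 .
\end{equation}
\end{theorem}

\begin{proof}
The hypotheses imply $\La\le1/\e$ and $\e^2\le\eta$. For $\Phi\in\N$ we can take
$v=\cu\Phi$ in (\ref{weak}), and by (\ref{parts}) we get
$$
\frac d{dt}(\om,\Phi)+(\cu\om,\cu\Phi)=(u\times\om+f,\cu\Phi).
$$
In particular $\partial_t\om\in L^2(0,T;\N')$. Multiplication by $W$ is
continuous in $\N$, and so $Q:=W\om$ belongs to $L^2(0,T;\N)\cap H^1(0,T;\N')$.
By the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{T}, $\|Q\|^2$ is
absolutely continuous and
\begin{equation}
\label{d1}
\frac12\frac d{dt}\|Q\|^2+(\cu\om,\cu(WQ))=(u\times\om+f,\cu(WQ)).
\end{equation}

From the definition of $b$ and $\di\om=0$ we have
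$$
W\cu\om=\cu Q+b\times Q,\qquad W^{-1}\cu(WQ)=\cu Q-b\times Q,
$$
and $\di Q=-b\cdot Q$. Consequently,
$$
\cu\om\cdot\cu(WQ)=|\cu Q|^2-|b\times Q|^2=|\cu Q|^2+|\di Q|^2-|b|^2|Q|^2 .
$$
If $C_1c_0\le1/4$, it follows from (\ref{gaffney}) and Lemma \ref{viscous} that
\begin{equation}
\label{d2}
(\cu\om,\cu(WQ))\ge\tfrac34\D(Q).
\end{equation}

On the right of (\ref{d1}) we use (\ref{parts}), which applies because
$u\times\om\in W^{1,3/2}(\Om)^3$. We have
$$
W\cu(u\times\om)=W(\om\cdot\nabla u-u\cdot\nabla\om)
=Q\cdot\nabla u-u\cdot\nabla Q-(b\cdot u')Q
$$
and $(u\cdot\nabla Q,Q)=0$. So the right hand side of (\ref{d1}) is equal to
$I(u,Q)+(W\cu f,Q)$. By (\ref{d2}) and Lemma \ref{nonlinear},
\begin{equation}
\label{d3}
\frac d{dt}\|Q\|^2+\D(Q)\le2C_2c_0\|Q\|_6^2+2\|W\cu f\|_{6/5}\|Q\|_6 .
\end{equation}

It remains to bound $\|Q\|_6$ with a constant independent of $\eta$ and $\La$.
Since $\e^2\le\eta$, Lemma \ref{sobolev} gives
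$\|Q\|_6\le C(\|Q\|+\D(Q)^{1/2})$. By Lemma \ref{geom} we have
$\mu\{h<\theta h_0\}\le3\theta$ for $0<\theta<1$, while $W\le1/\theta$ outside
this set. Thus
$$
\|Q\|\le\theta^{-1}\|\om\|+(3\theta)^{1/3}\|Q\|_6 .
$$
Choosing for $\theta$ a small absolute constant we find
$$
\|Q\|_6^2\le C_3\bigl(\D(Q)+\|\om\|^2\bigr)
$$
with $C_3\ge1$ absolute. If also $8C_2C_3c_0\le1$, then (\ref{d3}) yields
$$
\frac d{dt}\|Q\|^2+\frac1{2C_3}\|Q\|_6^2\le\|\om\|^2+4C_3\|W\cu f\|_{6/5}^2 ,
$$
and (\ref{di}) follows with $C_0=4C_3$.
\end{proof}

\section{Global regularity in thin convex domains}
\label{global}

We give two versions of our main result. In the first one the data are measured
with the weight $1/\delta$, where $\delta=h/h_0+\e$ as in (\ref{W}). Afterwards
we remove the weight by using the smoothing effect of the equations.

\begin{theorem}
\label{teo1}
There are absolute constants $c_1$ and $K$ with the following property. Let
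$\Om$ be a convex domain of diameter $1$ and width $\e$, and let $\nu=1$. Assume
that $1\le E\le P$, and that $u_0\in V$ and $f$ satisfy, for almost every $t$,
$$
\|u_0\|\le E,\qquad\|f(t)\|\le E,\qquad
\Bigl\|\frac{\cu u_0}\delta\Bigr\|\le P,\qquad
\Bigl\|\frac{\cu f(t)}\delta\Bigr\|_{6/5}\le P .
$$
If
\begin{equation}
\label{cond}
\e\,E^2P^4\le c_1 ,
\end{equation}
then the strong solution of (\ref{ns}) is global and $\|\om(t)\|\le KP$ for all
$t\ge0$.
\end{theorem}

\begin{proof}
Let $K=5C_0$. For an absolute constant $0<\kappa\le1$ to be chosen, set
$$
\eta=\frac\kappa{EP},\qquad\La^2=\frac{P^4}{\kappa\,\eta^3}.
$$
By (\ref{energy2}) we have $\|u\|\le E$ on $[0,T^*)$. Hence, at any time at
which $\|\om\|\le KP$, we have $\|u\|_3^2\le\|u\|\,\|u\|_6\le CKEP$, and so
$$
\beta(u)\le(CK+K^4)\,\kappa .
$$
We fix $\kappa$ such that the right hand side is at most $c_0$. Next, by
(\ref{cond}),
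$$
\frac{\La^2\e^2}\eta=\frac{(\e E^2P^4)^2}{\kappa^5}\le\frac{c_1^2}{\kappa^5},
$$
and we fix $c_1$ such that this is also at most $c_0$.

Let $W$ be the corresponding weight and let $Z=\|W\om\|^2+\|u\|^2$. By
(\ref{W}) we have $\|\om\|^2\le Z$, $Z(0)\le17P^2$ and
$\|W\cu f\|_{6/5}\le4P$. In particular $\|\om(0)\|<KP$.

Suppose that there is a first time $T<T^*$ at which $\|\om(T)\|=KP$. Then
Theorem \ref{diffineq} applies on $[0,T]$. Adding (\ref{di}) and (\ref{energy})
we obtain
$$
\frac{dZ}{dt}+\frac Z{C_0}\le E^2+\frac{E^2}{C_0}+16\,C_0P^2\le18\,C_0P^2 .
$$
Therefore $\|\om(T)\|^2\le Z(T)\le18\,C_0^2P^2<K^2P^2$, which is a
contradiction. Thus $\|\om\|<KP$ on $[0,T^*)$, and $T^*=\infty$ by Lemma
\ref{local}.
\end{proof}

We now return to arbitrary diameter and viscosity.

\begin{theorem}
\label{teo2}
There is an absolute constant $c>0$ with the following property. Let
$\Om\subset\R^3$ be a bounded convex domain of diameter $D$ and width $w$, and
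let $\nu>0$. If $u_0\in V$ and $f\in L^\infty(0,\infty;V)$ satisfy
$$
M:=\frac{D^2}\nu\|\cu u_0\|
+\frac{D^4}{\nu^2}\|\cu f\|_{L^\infty(\Om\times(0,\infty))}
\le c\left(\frac Dw\right)^{1/14},
$$
then (\ref{ns}) has a unique global strong solution, and
$$
\frac{D^2}\nu\|\nabla u(t)\|\le C(1+M)^3\qquad\forall t\ge0 .
$$
\end{theorem}

\begin{proof}
Taking $D$ and $D^2/\nu$ as units of length and time, we may assume that
$D=\nu=1$ and $w=\e$. By (\ref{poincare}) we have $\|u_0\|\le M$ and
$\|f\|\le M$, and it is enough to bound $\|\om\|$.

From (\ref{enstrophy}) and (\ref{sobN}), the function $y=\|\om\|^2$ satisfies
$y'+y/C\le C(y^3+M^2)$ and $y(0)\le M^2$. Hence there is an absolute constant
$0<m_0\le1$ such that $y\le1$ for all times if $M\le m_0$. So we assume that
$M>m_0$. Then $E:=\max\{1,M\}\le M/m_0$, and
\begin{equation}
\label{E14}
\e E^{14}\le(c/m_0)^{14}.
\end{equation}

Let $\tau=c_2E^{-4}$, with $c_2$ a small absolute constant. It follows from
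(\ref{enstrophy}) that $\tau<T^*$ and
$$
\|\om(t)\|^2+\int_0^t\|\nabla\om\|^2\le2E^2\qquad\mbox{for }0\le t\le\tau .
$$
Then there is $t_0\in(0,\tau)$ such that $\om(t_0)\in\N$ and
$\|\nabla\om(t_0)\|\le CE^3$. By (\ref{slopes}) we have $\delta\ge r/2$.
Therefore, Theorem \ref{hardy} and Lemma \ref{geom} give
$$
\|\om(t_0)/\delta\|\le30\|\nabla\om(t_0)\|\le CE^3,\qquad
\|\cu f/\delta\|_{6/5}\le M\|h_0/h\|_{6/5}\le CE .
$$
Also $\|u(t_0)\|\le E$ by (\ref{energy2}). We apply Theorem \ref{teo1} with
initial time $t_0$ and $P=CE^3$. If $c$ is small enough, (\ref{cond}) follows
from (\ref{E14}), and the theorem is proved.
\end{proof}

\begin{remark}
These theorems are not small data results. Consider the ellipsoid given by
$g_\pm=\e\bigl(\frac12\pm(\frac14-|x|^2)^{1/2}\bigr)$. Fix a nonzero
$\psi\in C_0^\infty(G)$ and let $v=\e\,\nabla\psi\times\nabla\sigma$, where
$\sigma=(z-g_-)/h$. Then $v\in V$, the horizontal part $v'$ is independent of
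$z$ and $\e$, and $v_3$, $\nabla_xv_3$ are $O(\e)$. Hence $\|v\|$, $\|\cu v\|$
and $\|\cu v/\delta\|$ are bounded above and below as $\e\to0$. In particular
the first eigenvalue of the Stokes operator remains bounded, and
(\ref{enstrophy}) gives global existence for $u_0=\lambda v$, $f=0$ only for
bounded $\lambda$. Theorem \ref{teo1} allows $|\lambda|$ of order $\e^{-1/6}$.
\end{remark}

\begin{remark}
The proof uses convexity and the condition $\om\times n=0$ in an essential way,
through (\ref{gaffney}) and Theorem \ref{hardy}. It does not cover nonconvex
domains, nor the stress free condition on a curved boundary.
\end{remark}

\section{An application to flows with mirror symmetries}
\label{application}

A flow which is symmetric with respect to a plane satisfies the free boundary
condition on that plane. Since Theorem \ref{teo2} admits wedges, it also gives
information on domains which are not thin. Related results in the whole space,
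for data with a large angular frequency, were obtained by Liu and Zhang
\cite{LZ}.

For $m\ge2$, let $\Gamma_m$ be the group of order $2m$ generated by the
reflections in two planes through the origin which form an angle $\pi/m$. We say
that a vector field $v$ is symmetric if $v(SX)=Sv(X)$ for all $S\in\Gamma_m$.

\begin{corollary}
There is an absolute constant $c>0$ with the following property. Let $\Om$ be a
convex domain of diameter $1$ which is invariant under $\Gamma_m$, and let
$\nu=1$. If $u_0\in V$ and $f\in L^\infty(0,\infty;V)$ are symmetric and
$$
\|\cu u_0\|+\|\cu f\|_{L^\infty(\Om\times(0,\infty))}\le c\,m^{1/14},
$$
then the strong solution of (\ref{ns}) is global.
\end{corollary}

\begin{proof}
Let $\Om_m$ be the intersection of $\Om$ with an open wedge between two
consecutive mirrors. It is convex and its diameter $D_m$ is at most $1$. The
barycenter of $\Om$ lies on the edge of the wedge, and so the width $w_m$ of
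$\Om_m$ is at most $\pi/m$.

The normal components of $u_0$ and $f$ vanish on the mirrors, and the mean value
of $|\cu u_0|^2$ is the same in $\Om_m$ as in $\Om$. Thus the restrictions of
the data are admissible in $\Om_m$, and the corresponding number $M$ satisfies
$$
M\le c\,D_m^2\,m^{1/14}\le c\,(\pi D_m/w_m)^{1/14}.
$$
For $c$ small, Theorem \ref{teo2} gives a global strong solution $u$ in $\Om_m$.

We extend $u$ to a symmetric field in $\Om$. Its vorticity is then extended by
$\om(SX)=(\det S)\,S\om(X)$. On each mirror $u$ is tangent and $\om$ is normal,
and so the traces of both fields from the two sides agree. Hence the extension
has the regularity required of a strong solution in $\Om$. It satisfies
(\ref{weak}) for symmetric $v\in V$, because the restriction of such a field is
a test function in $\Om_m$. Averaging over $\Gamma_m$ we obtain (\ref{weak}) for
all $v\in V$, and by density for all $v\in H$.
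\end{proof}

\section{Appendix}

The local theory for (\ref{ns}) in nonsmooth domains has been studied in
\cite{MM}. For convex domains the classical argument of \cite[Chapter III]{T}
is enough, as we now check.

\bigskip

\noindent{\bf Proof of Lemma \ref{local}.}
The space $V$ is dense and compactly embedded in $H$, and by (\ref{poincare})
the form $(\cu u,\cu v)$ is coercive on $V$. Let $A$ be the associated positive
selfadjoint operator in $H$, which has compact inverse.

Let $u$ be in the domain of $A$. Any $F\in H^1(\Om)^3$ can be written as
$F=v+\nabla\phi$ with $v\in H$ and $\phi\in H^1(\Om)$. Since $\cu v=\cu F$, the
Gaffney inequality shows that $v\in V$. Then
$$
(\om,\cu F)=(\cu u,\cu v)=(Au,v)=(Au,F).
$$
This means that $\cu\om=Au$ and $\om\times n=0$. Using (\ref{gaffney}) again we
get $\om\in\N$ and $\|\nabla\om\|\le\|Au\|$. By (\ref{poincare}) and
(\ref{sobN}),
\begin{equation}
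\label{a1}
\|u\times\om\|\le\|u\|_6\|\om\|^{1/2}\|\om\|_6^{1/2}
\le C\|\om\|^{3/2}\|Au\|^{1/2}.
\end{equation}
Conversely, if $u\in V$ and $\om\in\N$, then $u$ is in the domain of $A$ by
(\ref{parts}).

Taking $v=u$ in (\ref{weak}) and using $\|u\|\le\|\om\|$ we obtain
(\ref{energy}). Taking $v=Au$ and using (\ref{a1}) and the Young inequality we
obtain
\begin{equation}
\label{a2}
\frac d{dt}\|\om\|^2+\|Au\|^2\le C\bigl(\|\om\|^6+\|f\|^2\bigr),
\end{equation}
which implies (\ref{enstrophy}).

The Galerkin approximations built with the eigenfunctions of $A$ also satisfy
(\ref{a2}). Hence they are bounded in $L^\infty(0,T;V)\cap L^2(0,T;D(A))$, and
by (\ref{a1}) in $H^1(0,T;H)$, for some $T>0$ depending only on upper bounds for
$\|\cu u_0\|$ and $\|f\|$. By the Aubin--Lions lemma a subsequence converges in
$L^2(0,T;V)$. The limit satisfies (\ref{weak}) and belongs to
$L^2(0,T;D(A))\cap H^1(0,T;H)\subset C([0,T];V)$. This proves existence, and the
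dependence of $T$ on the data gives the assertion about $T^*$.

Finally, if $u$ and $\tilde u$ are strong solutions and $v=u-\tilde u$, then
$$
\frac12\frac d{dt}\|v\|^2+\|\cu v\|^2=(\tilde u\times\cu v,v)
\le C\|\cu\tilde u\|\,\|v\|^{1/2}\|\cu v\|^{3/2},
$$
and uniqueness follows from the Young and Gronwall inequalities. \qed

\end{document}
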